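\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ls}{\lvert\log\sigma\rvert}
\newcommand{\vmin}{\underline v}
\newcommand{\vmax}{\overline v}

\begin{document}

\title{On the noise-induced passage\\ through an unstable periodic orbit:\\
A short proof for the two-level model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Berglund and Gentz computed the density of the first-passage time through an
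unstable periodic orbit for a piecewise linear model with weak noise. We give a
short, self-contained proof of their theorem, with the same explicit prefactor
and the same error term. An exponential supermartingale shows that only the
first switching between the two linear equations matters. The remaining
integral is folded onto one period, where the cycling profile appears as the
amplitude of a single Laplace integral. A restart on the stable orbit then
carries the formula up to and beyond Kramers' time. We also correct a misprinted
phase and the threshold of the asymptotic regime in the original statement.
\end{abstract}

{\small 2020 {\it Mathematics Subject Classification.\/} 60H10 (primary),
34F05, 60J60 (secondary).}\\
{\small{\it Keywords and phrases.\/} Stochastic exit problem, first-passage
density, characteristic boundary, metastability, cycling, Laplace method.}

\section{Introduction}

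Weak noise eventually drives a dynamical system out of the basin of an
attractor, and the exit problem asks when and where this happens. The theory of
large deviations~\cite{FW} gives the exponential order of the exit time. It also
locates the exit when one point of the boundary is cheaper to reach than all
others. If the boundary is an unstable periodic orbit, there is no such point,
and the answer depends on subexponential prefactors.

Day~\cite{Day92,Day96} discovered that the exit distribution then keeps turning
around the orbit as the noise intensity $\sigma$ decreases, by an amount
proportional to $\ls$. This is called \emph{cycling}. Maier and Stein~\cite{MS}
found the corresponding oscillation of the escape rate by WKB methods. Lehmann,
Reimann and H\"anggi~\cite{LRH} derived the time-dependent rate for a
periodically forced particle from a path integral, as a sum over the translates
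of one optimal path.

Berglund and Gentz~\cite{BG04} introduced a two-level model for which the
first-passage density can be determined rigorously. Their main theorem states
that, over an exponentially long range of times,
\begin{equation}
\label{intro}
p_+(t)\simeq \sigma C_0\,\theta'(t)\,
P\Bigl(\frac{\ls-\theta(t)}{\lambda T}\Bigr)\e^{-R^2/2\sigma^2},
\end{equation}
with a relative error of order $\sigma$ once the transient has died out. Here
$T$ and $\lambda$ are the period and the Lyapunov exponent of the orbit, $P$ is
a periodicised Gumbel density, and $C_0$, $\theta$ and $R$ are explicit. A
version for general forced potentials, including the decay on Kramers' time
scale, was announced in~\cite{BG05}. General planar diffusions are treated
in~\cite{BG14} by means of random Poincar\'e maps; see also the
review~\cite{B16}. That result concerns time windows of fixed length and leaves
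the normalisation implicit, so it does not contain the two-level theorem. We
know of no proof of the latter other than the original one.

The purpose of this note is to give a shorter proof. Since $P$ is bounded away
from zero, it is enough to control \emph{additive} errors on the scale
$\e^{-R^2/2\sigma^2}$. We can therefore measure each error against a fixed
periodic weight, and never have to minimise an exponent that depends on the
initial and final times. The tools are the strong Markov property, the
reflection principle, It\^o's formula and the Laplace method at one quadratic
minimum.

\section{Model and results}

\subsection{The two-level model}

Let $a$ and $g$ be positive $T$-periodic functions, and fix
$0<\delta_1<\delta_2<1$. The model of~\cite{BG04} is built from the equations
\begin{equation}
\label{model}
\begin{split}
\dd y^-_t&=-a(t)(y^-_t+1)\dd t+\sigma g(t)\dd W_t,\\
\dd y^+_t&=\phantom{-}a(t)(y^+_t-1)\dd t+\sigma g(t)\dd W_t .
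\end{split}
\end{equation}
The process $y_t$ starts on the stable orbit, at $y_0=-1$. It obeys the first
equation until the time $\tau_1$ at which it reaches $1-\delta_1$. It then obeys
the second one until the time $\tau_2$ at which it falls to $1-\delta_2$, then
the first one until it is back at $1-\delta_1$ at time $\tau_3$, and so on. The
position and the equation in force together form a strong Markov process. We
study the first-passage time at the unstable orbit,
\[
\tau_+=\inf\{t>0\colon y_t>1\},
\]
which is almost surely the first time at which $y_t=1$. Its density is denoted
by $p_+(t)$, and we write $S(t)=\PP\{\tau_+>t\}$.

\subsection{Main result}

Set $\alpha(t)=\int_0^ta(s)\dd s$, $\lambda=\alpha(T)/T$ and $b=2-\delta_1$. We
need the periodic functions
\begin{align*}
v(t)&=\frac{g(t)^2}{2a(t)},&
v_-(t)&=\int_{-\infty}^t\e^{-2[\alpha(t)-\alpha(s)]}g(s)^2\dd s,\\
\rho(t)^2&=\frac{b^2}{v_-(t)}+\frac{\delta_1^2}{v_+(t)},&
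v_+(t)&=\int_t^\infty\e^{-2[\alpha(s)-\alpha(t)]}g(s)^2\dd s .
\end{align*}
In~\cite{BG04}, $v$, $v_-$, $v_+$ and $\rho$ are called $v^\star$,
$v_-^{\rm per}$, $\hat v_+^{\rm per}$ and $\rho^{\rm per}$. The assumptions are
those of that paper.

\medskip\noindent{\bf Hypotheses.}
\begin{itemize}
\item[H1.] $a$ and $g$ are positive, $T$-periodic and of class $C^2$.
\item[H2.] In each period, $v$ has a single maximum $\vmax$ and a single
minimum $\vmin<\vmax$.
\item[H3.] $v_\pm\le2(1-\Delta)v$ for some $\Delta\in(0,1)$.
\item[H4.] $\delta_2/(2-\delta_2)\le\sqrt{\vmin/\vmax}$.
\item[H5.] $\rho$ attains its minimum $R$ at a single point $s^\star\in[0,T)$,
and $(\rho^2)''(s^\star)>0$.
\end{itemize}

Let $\Pi(t)$ denote the right-hand side of~\eqref{intro}, where
\begin{align}
\label{defP}
P(x)&=\sum_{j\in\Z}A\bigl(\lambda T(j-x)\bigr),
\qquad A(x)=\tfrac12\e^{-2x}\exp\bigl\{-\tfrac12\e^{-2x}\bigr\},\\
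\label{deftheta}
\theta(t)&=\alpha(t)-\alpha(s^\star)-\frac12\log v_+(t)
-\log\frac{\delta_1}{v_+(s^\star)},
\qquad \theta'(t)=\frac{g(t)^2}{2v_+(t)},\\
\label{defC}
C_0&=\frac{4b}{\delta_1}\,
\frac{g(s^\star)^2}{\sqrt{\pi(\rho^2)''(s^\star)}}\,
\frac{v_+(s^\star)^{1/2}}{v_-(s^\star)^{3/2}}
\Bigl[1-\frac{v_-(s^\star)}{2v(s^\star)}\Bigr].
\end{align}
Throughout, $c$ and $C$ are positive constants that may change from line to
line. They depend neither on $\sigma$ nor on any time variable, and the same
goes for the constants in $\cO(\cdot)$. We write $f\asymp f'$ if
$cf'\le f\le Cf'$.

\begin{theorem}
\label{thm}
Assume {\rm H1--H5}. There are constants $\sigma_0,L>0$ such that for
$\sigma\le\sigma_0$, the time $\tau_+$ has a continuous density $p_+$ with the
following properties.
\begin{enumerate}
\item {\bf Transient regime:} For $0\le\alpha(t)<2\ls$,
\begin{equation}
\label{transient}
p_+(t)\le\frac C{\sigma^2}\exp\Bigl\{-\frac{L\e^{-\alpha(t)}}{\sigma^2}\Bigr\}
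\e^{-R^2/2\sigma^2}.
\end{equation}
\item {\bf Metastable regime:} For $2\ls\le\alpha(t)\le\e^{R^2/2\sigma^2}$,
\begin{equation}
\label{meta}
p_+(t)=\Pi(t)\Bigl[1+\cO\Bigl(\sigma+\frac{\e^{-\alpha(t)}}{\sigma^2}\Bigr)\Bigr].
\end{equation}
\item {\bf Asymptotic regime:} Let
$\kappa=\sigma C_0\e^{-R^2/2\sigma^2}/(2\lambda T)$. For
$\alpha(t)\ge\e^{R^2/2\sigma^2}$,
\begin{align}
\label{survival}
S(t)&=\e^{-\kappa\alpha(t)[1+\cO(\sigma)]}+\cO(\e^{-c/\sigma^3}),\\
\label{hazard}
p_+(t)&=\Pi(t)S(t)[1+\cO(\sigma)]+\cO(\e^{-c/\sigma^3}).
\end{align}
For fixed $\sigma$, both $S(t)$ and $p_+(t)$ tend to $0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The profile $P$ is smooth, positive and $1$-periodic. Unfolding the sum
in~\eqref{defP} and substituting $z=\frac12\e^{-2\lambda Tx}$ gives, as
in~\cite{BG04}, its Fourier coefficients
\begin{equation}
\label{fourier}
\widehat P(q)=\int_\R A(\lambda Tx)\e^{2\pi\ii qx}\dd x
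=\frac{2^{-\pi\ii q/\lambda T}}{2\lambda T}\,
\Gamma\Bigl(1-\frac{\pi\ii q}{\lambda T}\Bigr).
\end{equation}

The proof runs as follows. Section~\ref{sec_exp} writes $p_+$ as an alternating
series with one term for each switching. Section~\ref{sec_dens} computes the two
factors in the first term and shows that the other terms are negligible.
Section~\ref{sec_exit} evaluates the first term for times polynomial in
$1/\sigma$, and reaches all later times by a restart.

\subsection{Discussion}

\subsubsection*{The original statement}

Theorem~\ref{thm} is the theorem of~\cite[Section~2.3]{BG04}, with one extension
and two corrections. We refer to the arXiv version.

The extension concerns the range of~\eqref{meta}. There it is
$\alpha(t)\ll\sigma^3\e^{\beta\Delta_0^2/2\sigma^2}$, for some $\beta>0$ and an
explicit $\Delta_0\le1$. Our range contains this one, with $\beta=R^2$.

The first correction concerns $\theta$, which is printed with $2-\delta_1$ in
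place of $\delta_1$. This is a misprint: the proof there obtains $\theta$ from
$-\frac12\log\gamma(t)$, and the function $\gamma$
of~\cite[Section~5.1]{BG04} carries the factor $\delta_1^2$.

The second concerns the asymptotic regime, which is described there informally
and without proof. Most paths are said to have crossed, and the density to
decay, once $\alpha(t)\ge\mathrm{const}\,\e^{R/2\sigma^2}$.
By~\eqref{survival}, the correct scale is
$1/\kappa\asymp\sigma^{-1}\e^{R^2/2\sigma^2}$, in agreement with~\cite{BG05}.
The printed assertion follows if $R<1$. It fails if $R\ge1$, because only a
fraction $\cO(\sigma)$ of the paths has crossed by the stated time.

\subsubsection*{The original proof}

Each of the three long steps of~\cite{BG04} is replaced by a short one.
\begin{itemize}
\item The density of $\tau_1$ was obtained from a contraction in a weighted
Banach space. Here one substitution in the integral equation suffices
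(Proposition~\ref{prop_psi}).
\item Returns to the lower level were controlled by a case-by-case minimisation
over the return time, and by iterated renewal kernels. Here one supermartingale
and a scalar recursion suffice (Proposition~\ref{prop_switch}).
\item The final integral was evaluated by locating a moving minimum in each
period, treating the first and last periods separately, and comparing the
resulting sum with $P$. Here a pointwise estimate on the whole real line
reduces it to one Laplace integral with a fixed phase
(Proposition~\ref{prop_fold}).
\end{itemize}
We keep from~\cite{BG04} the decomposition at the switching times, the use of
the reflection principle and of the level-crossing equations, and the comparison
of two Gaussian exponents under H4. All of these are proved below. Exponential
supermartingales and restarts near the attractor are standard devices in exit
problems, see for instance~\cite{FW,Day83}. Hypothesis H2 serves only to name
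$\vmin$ and $\vmax$.

\section{The switching expansion}
\label{sec_exp}

We take $\alpha(t)$ as the new time variable. This replaces $a$ by $1$, $g^2$ by
$2v$, and the period by $\Lambda=\lambda T$. The functions $v$, $v_\pm$, $\rho$
and $\theta$ are merely reparametrised, both $p_+$ and $\theta'$ are divided by
$a$, and $C_0$ is unchanged because $\rho'(s^\star)=0$. \emph{We may thus assume
that $a=1$ and $g^2=2v$}, and we always take $\sigma$ small. Then
\begin{equation}
\label{ode}
v_-'=2(v-v_-),\qquad v_+'=2(v_+-v),\qquad \theta'=\frac v{v_+},\qquad
\frac{2v}{v_\pm}-1\ge\Delta,
\end{equation}
the inequality coming from H3. The functions $v_\pm$ are of class $C^3$ and take
their values in $[\vmin,\vmax]$.

For $u<s$ we write $\xi=\e^{-(s-u)}$ and $h=\min\{s-u,1\}$, and set
\begin{equation}
\label{defw}
\begin{split}
w_-(s,u)&=\int_u^s2v(r)\e^{-2(s-r)}\dd r=v_-(s)-\xi^2v_-(u),\\
w_+(s,u)&=\int_u^s2v(r)\e^{-2(r-u)}\dd r=v_+(u)-\xi^2v_+(s).
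\end{split}
\end{equation}
Each of these is $1-\xi^2$ times a weighted average of $v$ over $[u,s]$. In
particular, $w_\pm\asymp h$.

If $y^+_s=1-x$ with $x>0$, then $\e^{-(t-s)}(1-y^+_t)$ is a Brownian motion
started at $x$ and run with the clock $\sigma^2w_+(t,s)$. By the reflection
principle, $y^+$ reaches $1$ by time $t$ with probability
$2\Phi(-x/\sigma\sqrt{w_+(t,s)})$, where $\Phi$ is the standard normal
distribution function. The hitting time thus has the (defective) density
\begin{equation}
\label{deff}
f_t(s,x)=\frac{2x\,v(t)\e^{-2(t-s)}}{\sigma\sqrt{2\pi}\,w_+(t,s)^{3/2}}\,
\e^{-x^2/2\sigma^2w_+(t,s)},\qquad t>s.
\end{equation}
We put $f_t(s,x)=0$ for $t\le s$. Let $x_n=1-y_{\tau_n}$, so that $x_n=\delta_1$
for odd $n$ and $x_n=\delta_2$ for even $n$.

\begin{prop}
\label{prop_exp}
The time $\tau_+$ has the continuous density
\begin{equation}
\label{series}
p_+=p_1-p_2+p_3-\dots,\qquad\text{where}\quad
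p_n(t)=\EE\bigl[f_t(\tau_n,x_n);\ \tau_n<\tau_+\bigr].
\end{equation}
\end{prop}

\begin{proof}
Let $n$ be odd. On $\{\tau_n<\tau_+\}$, let $y^+$ run from $(\tau_n,1-\delta_1)$
without ever switching. On this event its hitting time of $1$ has density $p_n$.
Hits that occur after $\tau_{n+1}$ contribute $p_{n+1}$, by the strong Markov
property. A hit before $\tau_{n+1}$ occurs at time $\tau_+$. Hence $p_n-p_{n+1}$
is the density of $\tau_+$ on $\{\tau_n<\tau_+<\tau_{n+1}\}$, and we sum over
odd $n$.

For fixed $\sigma$, each gap $\tau_{n+1}-\tau_n$ exceeds $1$ with a conditional
probability bounded below. So the number of switchings in a bounded interval has
finite mean. Since $f_t(s,x_n)$ is bounded, continuous in $t$ and zero for
$t\le s$, the series converges locally uniformly to a continuous function.
\end{proof}

\section{The densities of the successive passages}
\label{sec_dens}

In this section we only need times up to $3N$, where $N=\sigma^{-5}$. Our
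periodic weights are $\e^{-K_\pm}$, with
\[
K_-(s)=\frac{b^2}{2\sigma^2v_-(s)},\qquad
K_+(s,x)=\frac{x^2}{2\sigma^2v_+(s)},\qquad
K_-(s)+K_+(s,\delta_1)=\frac{\rho(s)^2}{2\sigma^2}.
\]
Gaussian exponents will be compared through the identity
\begin{equation}
\label{square}
\frac{\mu_1^2}{V_1}+\frac{\mu_2^2}{V_2}-\frac{(\mu_1+\mu_2)^2}{V_1+V_2}
=\frac{(\mu_1V_2-\mu_2V_1)^2}{V_1V_2(V_1+V_2)}\ge0,\qquad V_1,V_2>0.
\end{equation}
The following lemma replaces $w_\pm$ by $v_\pm$. It holds for all
$\varepsilon>0$, which is why the ends of the time interval will need no
separate treatment.

\begin{lemma}
\label{lem_elem}
Let $\nu\in\{\frac12,\frac32\}$. Uniformly in $K\ge1$ and $\varepsilon>0$,
\begin{equation}
\label{elem}
(1-\varepsilon)^{-\nu}\e^{-K/(1-\varepsilon)}
=\e^{-K}\bigl[\e^{-K\varepsilon}+\cO(K^{-1}\e^{-K\varepsilon/2})\bigr],
\end{equation}
where the left-hand side is read as $0$ for $\varepsilon\ge1$.
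\end{lemma}

\begin{proof}
The left-hand side is $\e^{-K-K\varepsilon}Q$, with
$Q=(1-\varepsilon)^{-\nu}\e^{-K\varepsilon^2/(1-\varepsilon)}$ for
$\varepsilon<1$ and $Q=0$ otherwise. We have
$|Q-1|\le C(\varepsilon+K\varepsilon^2)$. This is clear for
$\varepsilon\le\frac12$, and holds for $\varepsilon>\frac12$ because then
$Q\le\sup_{r\ge1}r^\nu\e^{-r/4}$. Finally,
$\varepsilon+K\varepsilon^2\le CK^{-1}\e^{K\varepsilon/2}$.
\end{proof}

\subsection{Reaching the upper switching level}

The process $Z=y^-+1$, started from $z\in[0,b]$ at time $u$, is Gaussian at time
$s$, with mean $z\xi$ and variance $\sigma^2w_-(s,u)$. Its density at the level
$b$ is
\[
F(s|u,z)=\frac{\e^{-(b-z\xi)^2/2\sigma^2w_-(s,u)}}{\sigma\sqrt{2\pi w_-(s,u)}},
\qquad\text{and we set}\quad
k(s|u,z)=\frac{2v(s)(b-z\xi)}{w_-(s,u)}-b .
\]
For $z=b$ we have $k=b\,[2v(s)/((1+\xi)\tilde v)-1]$, where $\tilde v$ is an
average of $v$ over $[u,s]$. Since $v$ is Lipschitz,
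\begin{equation}
\label{ksmall}
|k(s|u,b)|\le Ch .
\end{equation}
The next lemma is classical. Its short proof is recalled in the Appendix.

\begin{lemma}
\label{lem_cross}
For $0\le z<b$, the hitting time of $b$ by $Z$ has a density $\psi(s|u,z)$,
which satisfies
\begin{gather}
\label{volterra}
\psi(s|u,z)=(kF)(s|u,z)-\int_u^s(kF)(s|r,b)\,\psi(r|u,z)\dd r,\\
\label{apriori}
\psi(s|u,z)\le C\,\frac{F(s|u,z)}{w_-(s,u)} .
\end{gather}
\end{lemma}

Let $\psi(s)=\psi(s|0,0)$ be the density of $\tau_1$, extended by $0$ for
$s\le0$. Define
\[
Y(s)=K_-(s)\,\frac{\e^{-2s}v_-(0)}{v_-(s)},\qquad
G_-(s)=\frac{b}{\sqrt{2\pi v_-(s)}}\Bigl[\frac{2v(s)}{v_-(s)}-1\Bigr].
\]
By~\eqref{ode}, $G_-\asymp1$.

\begin{prop}
\label{prop_psi}
For all real $s\le3N$,
\begin{align}
\label{psibound}
\psi(s)&\le C\sigma^{-1}\e^{-K_-(s)-Y(s)/2},\\
\label{psisharp}
\psi(s)&=\sigma^{-1}G_-(s)\e^{-K_-(s)}\bigl[\e^{-Y(s)}+\cO(\sigma^2)\bigr].
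\end{align}
\end{prop}

\begin{proof}
Put $\varepsilon=Y(s)/K_-(s)$. As $\e^{2s}v_-(s)$ is increasing, $\varepsilon<1$
holds exactly for $s>0$, and then $w_-(s,0)=(1-\varepsilon)v_-(s)$. Thus
Lemma~\ref{lem_elem} turns~\eqref{apriori} into~\eqref{psibound}. It also
gives~\eqref{psisharp} for $s\le0$, and shows that for $s>0$ the term
\[
(kF)(s|0,0)=\frac{b}{\sigma\sqrt{2\pi v_-}}
\Bigl[\frac{2v}{v_-}(1-\varepsilon)^{-3/2}-(1-\varepsilon)^{-1/2}\Bigr]
\e^{-K_-/(1-\varepsilon)}
\]
has the form of the right-hand side of~\eqref{psisharp}.

It remains to bound the integral in~\eqref{volterra}. By~\eqref{ode}, the
logarithmic derivative of $\e^sv_-(s)$ is at least $\Delta$, so that
$v_-(s)-\xi v_-(u)\ge ch$ for $u<s$. We apply~\eqref{square} with
$(\mu_1,V_1)=(\xi,\xi^2v_-(u))$ and $(\mu_2,V_2)=(1-\xi,w_-(s,u))$, and obtain
\[
\frac1{v_-(u)}+\frac{(1-\xi)^2}{w_-(s,u)}-\frac1{v_-(s)}
=\frac{[v_-(s)-\xi v_-(u)]^2}{v_-(u)v_-(s)w_-(s,u)}\ge ch .
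\]
Together with~\eqref{ksmall} and~\eqref{psibound}, this yields
\[
\int_0^s|(kF)(s|u,b)|\,\psi(u)\dd u
\le\frac C\sigma\e^{-K_-(s)}\int_0^s\frac{\sqrt h}{\sigma}\e^{-ch/\sigma^2}\dd u
\le\frac C\sigma\e^{-K_-(s)}\Bigl[\sigma^2+\frac N\sigma\e^{-c/\sigma^2}\Bigr].
\]
The last bracket is $\cO(\sigma^2)$.
\end{proof}

\subsection{Crossing the unstable orbit}

Fix $t$ and $x\in\{\delta_1,\delta_2\}$, and put
\[
X(s)=K_+(s,x)\,\frac{\e^{-2(t-s)}v_+(t)}{v_+(s)},\qquad
G_+(s)=\frac4x\sqrt{\frac{v_+(s)}{2\pi}} .
\]
As $\e^{-2s}v_+(s)$ is decreasing, $\varepsilon=X/K_+$ is less than $1$ exactly
for $s<t$, and then $w_+(t,s)=(1-\varepsilon)v_+(s)$. Formula~\eqref{deff} now
reads
$f_t=\sigma\theta'(t)G_+X(1-\varepsilon)^{-3/2}\e^{-K_+/(1-\varepsilon)}$.
By Lemma~\ref{lem_elem}, for all real $s$,
\begin{equation}
\label{fsharp}
f_t(s,x)=\sigma\theta'(t)G_+(s)\e^{-K_+(s,x)}
X\bigl[\e^{-X}+\cO(\sigma^2\e^{-X/2})\bigr].
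\end{equation}
In particular, $f_t(s,x)\le C\sigma\e^{-K_+(s,x)}$, and hence
\begin{equation}
\label{defm}
p_n(t)\le C\sigma m_n,\qquad\text{where}\quad
m_n=\EE\bigl[\e^{-K_+(\tau_n,x_n)};\ \tau_n<t\bigr].
\end{equation}

\subsection{Repeated switchings}

Each downward switching makes $m_n$ exponentially smaller, while an upward one
increases it by at most a power of $1/\sigma$.

\begin{prop}
\label{prop_switch}
Let $t\le3N$. Then $m_{n+1}\le\e^{-c/\sigma^2}m_n$ for odd $n$, and
$m_{n+1}\le CN\sigma^{-1}m_n$ for even $n$.
\end{prop}

\begin{proof}
Let $n$ be odd. Put $\gamma=\Delta/\vmax$ and $\ell=1/v_+-\gamma>0$.
By~\eqref{ode},
\[
\ell'+2\ell-2v\ell^2=2\gamma\Bigl(\frac{2v}{v_+}-1-\gamma v\Bigr)\ge0 .
\]
The process $1-y^+$ has generator $x\partial_x+\sigma^2v\partial_x^2$, and the
function
\[
M(s,x)=\e^{-\ell(s)x^2/2\sigma^2}=\e^{-K_+(s,x)}\e^{\gamma x^2/2\sigma^2}
\]
satisfies
\[
(\partial_s+x\partial_x+\sigma^2v\partial_x^2)M
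=-\Bigl[\frac{x^2}{2\sigma^2}(\ell'+2\ell-2v\ell^2)+v\ell\Bigr]M\le0 .
\]
So $M(s,1-y^+_s)$ is a bounded positive supermartingale. Optional stopping
between $\tau_n$ and $\tau_{n+1}$ gives
$m_{n+1}\le\e^{-\gamma(\delta_2^2-\delta_1^2)/2\sigma^2}m_n$.

Let $n$ be even. Put $z=2-\delta_2$, and for $u<s$ write $w_\pm=w_\pm(s,u)$ and
$J=(b-z\xi)^2/w_-$. We compare $J$ with the corresponding exponent for $y^+$, as
in~\cite[Section~4.3]{BG04}. By~\eqref{defw}, the ratio $\sqrt{w_+/w_-}$ is at
least $\xi$. It is also at least $\sqrt{\vmin/\vmax}$, which is at least
$\delta_2/z$ by H4. Therefore
\[
\sqrt{w_+J}=\sqrt{\frac{w_+}{w_-}}\,\bigl[(\delta_2-\delta_1)+z(1-\xi)\bigr]
\ge\xi(\delta_2-\delta_1)+\delta_2(1-\xi)=\delta_2-\delta_1\xi ,
\]
and~\eqref{square} gives
\begin{equation}
\label{Jbound}
J+\frac{\delta_1^2}{v_+(s)}
\ge\frac{(\delta_2-\delta_1\xi)^2}{w_+}+\frac{(\delta_1\xi)^2}{\xi^2v_+(s)}
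\ge\frac{\delta_2^2}{v_+(u)} .
\end{equation}
Since $b-z\xi\ge\delta_2-\delta_1$, we have $w_-^{-3/2}\le CJ^{3/2}\le
C\e^{J/2}$. Using~\eqref{apriori}, then~\eqref{Jbound} and the boundedness of
$\sigma^2K_+$, we find
\[
\psi(s|u,z)\le\frac C\sigma\e^{-(1-\sigma^2)J/2\sigma^2}
\le\frac C\sigma\e^{K_+(s,\delta_1)-K_+(u,\delta_2)} .
\]
Multiply by $\e^{-K_+(s,\delta_1)}$, integrate over $s\in(u,t)$, and take the
expectation with $u=\tau_n$.
\end{proof}

All constants so far depend on the periodic coefficients only through
translation-invariant quantities. The estimates therefore hold uniformly when
the initial time $0$ is replaced by any other. The same will be true in
Section~\ref{ssec_fold}.

\begin{cor}
\label{cor}
We have $\PP\{\tau_+\le3N\}=\cO(\sigma^2)$, and for $t\le3N$,
\begin{equation}
\label{reduction}
p_+(t)=\int_\R\psi(s)f_t(s,\delta_1)\dd s
+\cO\bigl(\e^{-c/\sigma^2}\e^{-R^2/2\sigma^2}\bigr).
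\end{equation}
Moreover, if the process is started at time $t_0$ in any state below the
unstable orbit, the density of $\tau_+$ is at most $C$ on $[t_0+1,t_0+3N]$.
\end{cor}

\begin{proof}
Proposition~\ref{prop_switch} gives $\sum_{n\ge2}m_n\le\e^{-c/\sigma^2}m_1$,
and~\eqref{psibound} gives $m_1\le CN\sigma^{-1}\e^{-R^2/2\sigma^2}$. The
integral in~\eqref{reduction} is $p_1(t)$, so the first two claims follow
from~\eqref{series} and~\eqref{defm}.

For the last claim, number the switchings from the first upward one. Passages
after it have density at most $C\sigma\sum_nm_n\le C$, because $m_1\le1$. An
earlier passage is possible only if the process starts with the second equation,
at some position $1-x$. It has density at most $f_t(t_0,x)$. For $t\ge t_0+1$,
this is at most $C(x/\sigma)\e^{-cx^2/\sigma^2}\le C$.
\end{proof}

\section{The exit law}
\label{sec_exit}

\subsection{Folding the integral}
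\label{ssec_fold}

\begin{prop}
\label{prop_fold}
The bound~\eqref{transient} holds for $0\le t<2\ls$, and~\eqref{meta} holds for
$2\ls\le t\le3N$.
\end{prop}

\begin{proof}
Take $x=\delta_1$ in the definitions of $X$ and $G_+$, and set $G=G_-G_+$ and
$\zeta=\e^{-t}/\sigma^2$. Both regimes come from the fact that, uniformly in
$s\in\R$,
\begin{equation}
\label{XY}
\sqrt{X(s)Y(s)}\asymp\zeta .
\end{equation}

By~\eqref{psibound}, \eqref{fsharp} and $X+Y\ge2\sqrt{XY}$,
\[
\psi(s)f_t(s,\delta_1)\le C\e^{-R^2/2\sigma^2}X\e^{-(X+Y)/2}
\le C\e^{-R^2/2\sigma^2}\e^{-c\zeta}.
\]
For $t<2\ls$ we integrate this over $[0,t]$, an interval of length less than
$\sigma^{-2}$. As $\e^{-c/\sigma^2}\le\e^{-c\zeta}$, the bound~\eqref{transient}
follows from~\eqref{reduction}.

Now multiply~\eqref{psisharp} by~\eqref{fsharp}, and use $1-\e^{-Y}\le\sqrt Y$
and~\eqref{XY}. For $s<t$, we get
\begin{equation}
\label{pointwise}
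\psi(s)f_t(s,\delta_1)=\theta'(t)G(s)\e^{-\rho(s)^2/2\sigma^2}
\Bigl[X\e^{-X}+\cO\bigl((\sigma^2+\zeta)\sqrt X\e^{-X/4}\bigr)\Bigr].
\end{equation}
This remains true for $s\ge t$, where $f_t=0$ and~\eqref{fsharp} says that
$\e^{-X}=\cO(\sigma^2\e^{-X/2})$.

We sum~\eqref{pointwise} over the translates $s+j\Lambda$, $j\in\Z$. The
functions $G$ and $\rho$ are periodic, while $X$ runs through a geometric
progression of ratio $\e^{2\Lambda}$. Hence the terms $\sqrt X\e^{-X/4}$ have a
uniformly bounded sum. By~\eqref{deftheta},
\[
X(s)=\tfrac12\e^{2[\ls-\theta(t)+\phi(s)]},\qquad\text{where}\quad
\phi(s)=s-s^\star-\log\frac{v_+(s)}{v_+(s^\star)},
\]
so the terms $X\e^{-X}$ add up exactly to the series~\eqref{defP}. Thus
\begin{equation}
\label{folded}
p_1(t)=\theta'(t)\int_{s^\star-\Lambda/2}^{s^\star+\Lambda/2}G(s)
\Bigl[P\Bigl(\frac{\ls-\theta(t)+\phi(s)}{\Lambda}\Bigr)+\cO(\sigma^2+\zeta)\Bigr]
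\e^{-\rho(s)^2/2\sigma^2}\dd s .
\end{equation}
On this interval $\rho^2$ is of class $C^3$, and
$\rho(s)^2\ge R^2+c(s-s^\star)^2$ by H5. By the Laplace method, the measure
$\e^{-\rho^2/2\sigma^2}\dd s$ has mass
\[
\sigma\sqrt{\frac{4\pi}{(\rho^2)''(s^\star)}}\,\e^{-R^2/2\sigma^2}[1+\cO(\sigma)],
\]
and the average of $|s-s^\star|$ under it is $\cO(\sigma)$. The amplitude
$G\,P(\cdot)$ in~\eqref{folded} is Lipschitz in $s$ and bounded away from zero,
uniformly in $t$ and $\sigma$. We may therefore evaluate it at $s^\star$, where
$\phi=0$, with a relative error $\cO(\sigma)$. Finally,
\[
G=\frac{2b}{\pi\delta_1}\sqrt{\frac{v_+}{v_-}}\Bigl[\frac{2v}{v_-}-1\Bigr],
\qquad\text{so that}\qquad
G(s^\star)\sqrt{\frac{4\pi}{(\rho^2)''(s^\star)}}=C_0 .
\]
Hence $p_1(t)=\Pi(t)[1+\cO(\sigma+\zeta)]$. The error in~\eqref{reduction} is
negligible, since $\Pi\asymp\sigma\e^{-R^2/2\sigma^2}$.
\end{proof}

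The function $\Pi$ does not depend on the initial time, because replacing
$s^\star$ by a translate only shifts the argument of $P$ by an integer. So for
the process started from $-1$ at any time $t_0$, the density of $\tau_+$ equals
$\Pi(t)[1+\cO(\sigma)]$ on $[t_0+N,t_0+3N]$.

\subsection{Restarting on the stable orbit}

Fix $t_1\ge0$, and let $\varsigma=\inf\{s\ge t_1\colon y_s=-1\}$.

\begin{lemma}
\label{lem_return}
For $r\ge1$, we have
$\PP\{\min(\varsigma,\tau_+)>t_1+r\}\le C\e^{-c\sigma^2r}$.
\end{lemma}

\begin{proof}
On this event, the path spends the whole interval $[t_1,t_1+r]$ either in
$(-1,1)$ or below $-1$.

In $(-1,1)$ both drifts are negative. There the function
$\chi(y)=\cos\frac{1-y}2$ is increasing, lies in $[\frac12,1]$, and satisfies
$\chi''=-\chi/4$. So $\e^{\sigma^2\vmin s/4}\chi(y_s)$ is a supermartingale
until the path leaves $(-1,1)$, and the first alternative has probability at
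most $2\e^{-\sigma^2\vmin r/4}$.

Below $-1$ the first equation is in force. Let $D_s=\max\{-1-y_s,0\}$. By
It\^o's formula, $D_s^2$ has drift at most $-2D_s^2+2\sigma^2\vmax$, whence
$\EE D_{t_1}^2\le\sigma^2\vmax$. Until it vanishes, $\e^{s-t_1}D_s$ is a
time-changed Brownian motion, whose clock at time $t_1+r$ shows at least
$\sigma^2\vmin(\e^{2r}-1)$. By the reflection principle, the second alternative
has probability at most
$\EE D_{t_1}/\sigma\sqrt{\vmin(\e^{2r}-1)}\le C\e^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Proposition~\ref{prop_fold}, only times $t\ge3N$ remain. The event
$\{\tau_+>t_1+N\}$ is covered by the disjoint events
\[
E_1=\{\varsigma\le t_1+N,\ \varsigma<\tau_+\},\qquad
E_2=\{\min(\varsigma,\tau_+)>t_1+N\},
\]
and $\PP(E_2)\le C\e^{-c/\sigma^3}$ by Lemma~\ref{lem_return}. We restart the
process at time $\varsigma$ on $E_1$, and at time $t_1+N$ on $E_2$. For
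$t\in[t_1+2N,t_1+3N]$ we have $N\le t-\varsigma\le3N$ on $E_1$. So the remark
after Proposition~\ref{prop_fold} and Corollary~\ref{cor} give
\begin{equation}
\label{restart}
\begin{split}
p_+(t)&=\PP(E_1)\,\Pi(t)[1+\cO(\sigma)]+\cO(\PP(E_2)),\\
S(t)&=\PP(E_1)[1+\cO(\sigma^2)]+\cO(\PP(E_2)).
\end{split}
\end{equation}
The first relation holds for almost every such $t$, and then for all of them by
continuity. As $t_1$ is arbitrary, this proves~\eqref{hazard} for all $t\ge2N$.

Since $p_+=-S'$, relation~\eqref{hazard} is a pair of linear differential
inequalities for $S$. We have $\Pi\asymp\kappa$, and by~\eqref{fourier} with
$q=0$ the mean of $\Pi$ over a period is exactly $\kappa$. Integrating from
$2N$, where $S(2N)=1-\cO(\sigma^2)$, and using $N\kappa=\cO(\sigma^2)$, we
obtain
\[
S(t)=\exp\bigl\{-\kappa t[1+\cO(\sigma)]+\cO(\sigma^2)\bigr\}
+\cO(\kappa^{-1}\e^{-c/\sigma^3}).
\]
The factor $\kappa^{-1}$ is absorbed by decreasing $c$. If
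$t\le\e^{R^2/2\sigma^2}$, then $\kappa t=\cO(\sigma)$ and $S(t)=1-\cO(\sigma)$,
so that~\eqref{hazard} becomes~\eqref{meta}. If $t\ge\e^{R^2/2\sigma^2}$, then
$\sigma^2=\cO(\sigma\kappa t)$, and we get~\eqref{survival}.

Finally, fix $\sigma$. By Lemma~\ref{lem_return}, $\min(\varsigma,\tau_+)$ is
almost surely finite. By Proposition~\ref{prop_fold}, a path restarted at
$\varsigma$ reaches $1$ with probability at least $c\kappa$. Hence
$S(\infty)\le(1-c\kappa)S(t_1)$, and letting $t_1\to\infty$ gives
$S(\infty)=0$. As $E_1\cup E_2\subset\{\tau_+>t_1\}$, \eqref{restart} also shows
that $p_+(t)\le CS(t-3N)$, which tends to $0$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma~\ref{lem_cross}. Equation~\eqref{fortet} below goes back to
Fortet~\cite{Fortet}, and forms of~\eqref{volterra} can be found
in~\cite{Ferebee,BNR,Durbin}. Deriving both from one Chapman--Kolmogorov
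identity is the approach of~\cite{Peskir}. The way~\eqref{apriori} is deduced
from them is taken from the appendix of~\cite{BG04}.

Let $\tau$ be the hitting time of $b$ by $Z$, started from $z<b$ at time $u$. By
the strong Markov property, the law of $Z_s$ on $(b,\infty)$ is a mixture of the
laws obtained by starting from $b$ at time $\tau<s$. We compare the densities at
a point decreasing to $b$, using monotone convergence, and we compare the total
masses. This gives
\begin{align}
\label{fortet}
F(s|u,z)&=\EE[F(s|\tau,b);\ \tau<s],\\
\label{mass}
H(s|u,z)&=\EE[H(s|\tau,b);\ \tau<s],
\end{align}
where $H(s|u,z)=\Phi\bigl(-(b-z\xi)/\sigma\sqrt{w_-(s,u)}\bigr)$.

From $\partial_s\xi=-\xi$ and $\partial_sw_-=2(v-w_-)$ we find
$2\partial_sH=(k-b)F$. As $s$ decreases to the starting time, $H$ tends to $0$
if $z<b$, and to $\frac12$ if $z=b$. Hence~\eqref{mass} can be written as
\[
\int_u^s\bigl((k-b)F\bigr)(r|u,z)\dd r
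=\PP\{\tau<s\}+\int_u^s\EE\bigl[\bigl((k-b)F\bigr)(r|\tau,b);\ \tau<r\bigr]\dd r .
\]
Fubini's theorem applies here because $k(r|\tau,b)$ is bounded,
by~\eqref{ksmall}, and $F(r|\tau,b)$ has only an inverse square-root singularity
at $r=\tau$. It follows that $\tau$ has a density. The terms containing $-bF$
cancel by~\eqref{fortet}, and what remains is~\eqref{volterra}.

By~\eqref{ksmall} and~\eqref{fortet}, the integral in~\eqref{volterra} is at
most $CF(s|u,z)$ in absolute value. Since $w_-\le\vmax$, we have
$|k(s|u,z)|+C\le C/w_-(s,u)$, and~\eqref{apriori} follows. \qed

\end{document}
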